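\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dua}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of Pauli--Fierz unique continuation]{A short proof of unique continuation\\ for the Pauli--Fierz Hamiltonian}
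\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Csirik's unique continuation theorem for
eigenstates of the Pauli--Fierz Hamiltonian. The proof works with quadratic
forms and treats the models with and without spin together. The photon field
is handled by a virial inequality, and the external potentials by the
Sobolev inequality in $\RR^3$. The local hypotheses reduce to
$A\in L^6_\loc$ and $v\in L^2_\loc$, with no condition on the divergence or
the curl of $A$.
\end{abstract}
\maketitle

\section{Introduction}

Strong unique continuation is the principle that a nonzero solution of an
elliptic equation has no zeros of infinite order. It is usually proved with
weighted inequalities going back to Carleman~\cite{Carleman}. Sharp $L^p$
conditions on the coefficients are due to Jerison and Kenig~\cite{JK} and to
Koch and Tataru~\cite{KT}, and Kurata~\cite{Kurata} studied singular magnetic
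fields. The principle matters in density-functional theory because, as
Lieb~\cite{Lieb} pointed out, the Hohenberg--Kohn argument needs the zero set
of a ground state to have measure zero.

On the configuration space $\RR^{3N}$, these $L^p$ conditions become more
restrictive as $N$ grows. Conditions independent of $N$ were found by
Georgescu~\cite{Georgescu} and by Schechter and Simon~\cite{SS} for
continuation from open sets, and by Garrigue~\cite{G1,G2} for strong
continuation. Garrigue estimates each potential in its own three variables by
means of a fractional Carleman estimate. He reaches sets of positive measure
through an argument of de Figueiredo and Gossez~\cite{dFG}.

Csirik~\cite{Csirik} recently extended this to electrons coupled to the
quantized radiation field, and deduced a Hohenberg--Kohn theorem for that
model. To our knowledge, his is the only existing proof. It obtains a
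Carleman estimate for the covariant kinetic energy plus the field energy,
using an operator-valued radial gauge, polar coordinates and an ultraviolet
limit. This estimate is upgraded to a fractional one on dyadic annuli. The
vector potential, the scalar potential and the spin terms are then absorbed
in turn, and localized eigenstates are shown to lie in the free operator
domain.

In this paper we replace these steps by three observations.
\begin{enumerate}
\item No gauge transformation is needed. The virial identity for the
covariant dilation generator sees the quantized vector potential only through
commutators, and the field energy appears in it with the right sign to absorb
them. The Carleman estimate follows from two integrations by parts in
Cartesian coordinates.
\item The source term in that estimate can be measured in the dual of the
form norm, by one application of the Riesz representation theorem. The
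estimate then applies directly to weak solutions. The external vector
potential is never differentiated, so spin needs no separate argument.
\item In the dual norm, all potentials are controlled by a single scalar
function, dominated by a sum of $L^3_\loc(\RR^3)$ terms. The embedding
$H^1(\RR^3)\subset L^6(\RR^3)$ absorbs it, without fractional powers of the
Laplacian or dyadic decompositions.
\end{enumerate}

Several ideas are borrowed. Keeping the covariant kinetic energy and the
field energy together in the principal part is the idea of~\cite{Csirik}, and
the overall scheme is that of~\cite{G1,G2}. For scalar operators, Carleman
estimates with weights like ours were derived from Rellich's identity by
Escauriaza and Vessella~\cite{EV} and by Bourgain and Kenig~\cite{BK}. A
Rellich identity with a classical magnetic field is used in~\cite{Kurata}.
Carleman estimates in Sobolev spaces of negative order are also well known;
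see~\cite{IP,IY}, and~\cite{KT} for terms in divergence form.

Theorem~\ref{thm} is proved in Section~\ref{sec-proofs}, and the Carleman
estimate in Appendix~\ref{app}. Beyond textbook analysis, we quote only the
basic properties \eqref{fock-bounds} and \eqref{fock-comm} of creation and
annihilation operators.

\section{Setting}

The model is that of~\cite{Csirik}. Let $N\geq1$ and $d=3N$, and write
$X=(x_1,\dots,x_N)\in\RR^d$. Let $\mathcal F$ be the bosonic Fock space over
$\mathfrak H=L^2(\RR^3\times\{1,2\})$, and let $H_\rad=\mathrm d\Gamma(\omega)$
with $\omega(k)=|k|$. States are functions on $\RR^d$ with values in
\[
 \KK=(\CC^2)^{\otimes N}\otimes\mathcal F\quad\text{(with spin)},
 \qquad \KK=\mathcal F\quad\text{(without spin)}.
\]
We write $|\cdot|$ for pointwise norms, and $\|\cdot\|$ and
$\dua{\cdot}{\cdot}$ for the norm and inner product of $L^2(\RR^d,\KK)$.

The ultraviolet cutoff satisfies $\hat\chi(k)=\overline{\hat\chi(-k)}$ and
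$\hat\chi,\hat\chi/\sqrt\omega\in L^2(\RR^3)$. Put $b(g)=a^*(g)+a(g)$ for
$g\in\mathfrak H$. Given real transverse polarization vectors
$\epsilon_1,\epsilon_2$, the quantized vector potential is
\[
 \mathfrak A^\mu(x)=b(G_x^\mu),\qquad
 G^\mu_x(k,\ell)=2^{-1/2}\epsilon^\mu_\ell(k)\hat\chi(-k)\ee^{-\ii k\cdot x}.
\]
Fix a coupling constant $e\geq0$ and real potentials
$v\in(L^{3/2}+L^\infty)(\RR^3)$ and $A\in(L^3+L^\infty)(\RR^3,\RR^3)$. Set
\[
 D_n=-\ii\partial_{x_n}-e\mathfrak A(x_n),\qquad
 V(X)=\sum_nv(x_n)+\sum_{n<m}\frac1{|x_n-x_m|}.
\]
With spin, let $(p_\alpha)$ be the $N$ operators
$\sigma_n\cdot(D_n+A(x_n))$, where $\sigma_n$ denotes the Pauli matrices of
electron $n$. Without spin, let $(p_\alpha)$ be the $3N$ components of the
operators $D_n+A(x_n)$. In both cases the $p_\alpha$ are symmetric on
\[
 \QQ=H^1(\RR^d,\KK)\cap D(H_\rad^{1/2}),
\]
and the Hamiltonian
\[
 H^{v,A}=\frac12\sum_\alpha p_\alpha^2+H_\rad+V
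\]
is defined by its form $q$ on the antisymmetric part of $\QQ$.

The form $q$ makes sense on all of $\QQ$ and is invariant under permutations
of the electrons. Thus $q(\Phi,\Psi)$ and $\dua\Phi\Psi$ depend only on the
antisymmetric part of $\Phi$ when $\Psi$ is antisymmetric. An eigenstate
$\Psi\in\QQ$ with eigenvalue $E$ therefore satisfies
\begin{equation}\label{weak}
 h(\Phi,\Psi)=0\quad\text{for all }\Phi\in\QQ,\qquad
 \text{where }h(\Phi,u)=2q(\Phi,u)-2E\dua\Phi u.
\end{equation}
This is all that we use about $\Psi$. Its density is
$\rho_\Psi(x)=N\int|\Psi(x,x_2,\dots,x_N)|^2\,dx_2\cdots dx_N$.

\section{Main result}

We say that $\Psi$ \emph{vanishes to infinite order} at $X_0$ if
$\int_{B_s(X_0)}|\Psi|^2=O(s^m)$ as $s\downarrow0$, for every $m>0$.

\begin{theorem}[Unique continuation]\label{thm}
Assume that
\[
 \omega\hat\chi\in L^2(\RR^3),\qquad v\in L^2_\loc(\RR^3),\qquad
 A\in L^6_\loc(\RR^3,\RR^3).
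\]
Let $\Psi$ be an eigenstate of $H^{v,A}$, with or without spin. If $\Psi$
vanishes to infinite order at some point of $\RR^{3N}$, then $\Psi=0$. If
$\Psi\neq0$, then $|\Psi|>0$ almost everywhere on $\RR^{3N}$ and $\rho_\Psi>0$
almost everywhere on $\RR^3$.
\end{theorem}

This contains \cite[Theorem~3.1]{Csirik}. That theorem assumes in addition
that $v$, $\operatorname{div}A$ and, with spin, $\operatorname{curl}A$ lie in
$L^p_\loc$ for some $p>2$. It also excludes points at which two electrons
collide.

\begin{remark}[The Hohenberg--Kohn theorem]
The proof of the application \cite[Theorem~3.2]{Csirik} uses the local
regularity of the potentials only through unique continuation. With
Theorem~\ref{thm}, that proof needs only $v\in L^2_\loc$ and $A\in L^6_\loc$
for one of the two potential pairs. We do not repeat it here.
\end{remark}

\section{Proofs}\label{sec-proofs}

From now on the hypotheses of Theorem~\ref{thm} are in force. Constants $C$
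depend only on $N$, $e$, $\hat\chi$ and $E$.

\subsection{Preliminaries}

Let $\partial$ be the ordinary gradient on $\RR^d$. For a coordinate index
$j=(n,\mu)$ put
\[
 \af_j=e\mathfrak A^\mu(x_n),\qquad \nabla_j=\partial_j-\ii\af_j=\ii D_n^\mu,
 \qquad M=2H_\rad+1.
\]
Let $\Cc$ be the span of the functions $f(X)\xi$, where
$f\in C_c^\infty(\RR^d)$ and $\xi\in\KK$ has finitely many photons, with
bounded momenta. It is dense in $\QQ$.

Write $\|g\|_\omega^2=\|g\|_{\mathfrak H}^2+\|g/\sqrt\omega\|_{\mathfrak H}^2$.
We use the standard bounds \cite[Lemma~1]{HH}
\begin{equation}\label{fock-bounds}
 |b(g)\xi|\leq C\|g\|_\omega|M^{1/2}\xi|,\qquad
 |b(g)^2\xi|\leq C\|g\|_\omega^2|M\xi|,
\end{equation}
and the following relations on finite-photon vectors in $D(M)$, valid for
$g,g',\omega g\in\mathfrak H$:
\begin{equation}\label{fock-comm}
 [b(g),b(g')]=2\ii\im\dua g{g'}_{\mathfrak H},\qquad
 [H_\rad,b(g)]=-\ii\,b(\ii\omega g).
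\end{equation}
Since $(1+\omega)(1+\omega^{-1/2})\hat\chi\in L^2$, the functions $G^\mu_x$,
$\partial_xG^\mu_x$ and $\omega G^\mu_x$ are bounded in $\|\cdot\|_\omega$,
uniformly in $x$. Hence $\nabla_j$ maps $\Cc$ into $\QQ\cap D(M)$, and for
$u\in\Cc$ we have, pointwise in $X$,
\begin{equation}\label{field}
 |\af_ju|+|(\partial_k\af_j)u|+|[\nabla_j,\nabla_k]u|+|[M,\nabla_j]u|
 \leq C|M^{1/2}u|.
\end{equation}

Given a center $X_0$, let $r=|X-X_0|$ and $B_s=B_s(X_0)$. For $u\in\QQ$ and
$\tau\geq0$ define
\[
 |u|_\tau^2=|\nabla u|^2+|M^{1/2}u|^2+\frac{\tau^2}{r^2}|u|^2,\qquad
 \|u\|_\tau^2=\int|u|_\tau^2.
\]
The case $\tau=0$ does not depend on $X_0$. By \eqref{fock-bounds}, and by
the product rule for a scalar function $g$,
\begin{equation}\label{product}
 \big|\partial|u|\big|\leq|\partial u|\leq C|u|_0,\qquad
 |gu|_\tau\leq|g||u|_\tau+|\partial g||u|.
\end{equation}
Thus $\|\cdot\|_0$ is equivalent to the natural norm of $\QQ$. By Hardy's
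inequality, so is each $\|\cdot\|_\tau$. Our reference form is the closed form
\[
 t(\Phi,u)=\sum_j\dua{\nabla_j\Phi}{\nabla_ju}+\dua{M^{1/2}\Phi}{M^{1/2}u},
 \qquad t(u,u)=\|u\|_0^2.
\]
Both $t$ and $h$ are local. If one argument has compact support, the other
need only be defined near that support.

The potentials enter the proof only through the function
\[
 \kappa(X)=1+\sum_n|A(x_n)|^2+|V(X)|^{2/3}.
\]

\begin{lemma}[The potentials]\label{lem-pot}
For $\Phi,u\in\QQ$,
\begin{equation}\label{h-t}
 |(h-t)(\Phi,u)|\leq C\int\Big(\kappa^{1/2}\big(|\Phi|_0|u|+|\Phi||u|_0\big)
 +\kappa^{3/2}|\Phi||u|\Big).
\end{equation}
Moreover, given $\delta>0$ and a compact set $\Gamma\subset\RR^d$, every
sufficiently small $R>0$ satisfies
\begin{equation}\label{small}
 \|\kappa u\|_{L^2(B_{2R}(X_0))}\leq\delta\|u\|_0
 \qquad(X_0\in\Gamma,\ u\in\QQ).
\end{equation}
\end{lemma}

\begin{proof}
Expand $\sum_\alpha\dua{p_\alpha\Phi}{p_\alpha u}$ in powers of $A$. The
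linear and quadratic terms are bounded by the right side of \eqref{h-t}, and
so is the term with $2V-2E-1$. Without spin, what remains of $h$ is $t$. With
spin, we have on $\Cc$
\[
 (\sigma_n\cdot D_n)^2=D_n^2+\sum_{\mu<\nu}\sigma_n^\mu\sigma_n^\nu[D_n^\mu,D_n^\nu].
\]
By \eqref{field} and density, the commutators contribute at most
$C\int|\Phi||u|_0$. This proves \eqref{h-t}.

Next, $\kappa$ is at most a finite sum of terms $g(x_n)$ or $g(x_n-x_m)$,
where $g$ is one of $1$, $|A|^2$, $|v|^{2/3}$, $|\cdot|^{-2/3}$. Each of these
lies in $L^3_\loc(\RR^3)$. For $X\in B_{2R}(X_0)$, the argument of $g$ stays
in a ball $B'\subset\RR^3$ of radius $4R$, whose center ranges over a bounded
set as $X_0$ ranges over $\Gamma$. Apply the H\"older and Sobolev inequalities
to $|u|$ in the variable $x_n$, and integrate over the other variables. By
\eqref{product},
\[
 \|gu\|_{L^2(B_{2R}(X_0))}\leq C\|g\|_{L^3(B')}\|u\|_0 .
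\]
By absolute continuity of the integral, $\|g\|_{L^3(B')}\to0$ as
$R\downarrow0$, uniformly in $X_0\in\Gamma$.
\end{proof}

\begin{lemma}[Localization]\label{lem-loc}
Let $\Psi$ satisfy \eqref{weak}, let $\eta\in C_c^\infty(\RR^d,\RR)$, and let
$\Phi\in\QQ$. Then
\begin{gather}
 h(\eta\Psi,\eta\Psi)=\int|\partial\eta|^2|\Psi|^2,\label{ims}\\
 |h(\Phi,\eta\Psi)|\leq C\int\Big(|\partial\eta|\big(|\Phi|_0+\kappa|\Phi|\big)
 +|\partial^2\eta||\Phi|\Big)|\Psi|.\label{cut}
\end{gather}
\end{lemma}

\begin{proof}
The commutator $c_\alpha=[p_\alpha,\eta]$ is multiplication by
$-\ii\sigma_n\cdot\partial_{x_n}\eta$ or by $-\ii\partial_j\eta$. In both
cases $\sum_\alpha|c_\alpha\Psi|^2=|\partial\eta|^2|\Psi|^2$. Subtracting
$h(\eta\Phi,\Psi)=0$ gives
\[
 h(\Phi,\eta\Psi)=\sum_\alpha\big(\dua{p_\alpha\Phi}{c_\alpha\Psi}
 -\dua{c_\alpha\Phi}{p_\alpha\Psi}\big).
\]
For \eqref{ims}, set $\Phi=\eta\Psi$ and take real parts. For \eqref{cut},
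write the last inner product as $\dua{p_\alpha c_\alpha\Phi}{\Psi}$, and apply
$|p_\alpha u|\leq C(|u|_0+\kappa|u|)$ to $u=\Phi$ and $u=c_\alpha\Phi$.
\end{proof}

Finally, fix a smooth function $\theta\colon[0,\infty)\to[0,1]$ that equals one
on $[0,1]$ and has compact support in $[0,2)$. For $0<2\eps<R$ put
\[
 \eta_{\eps,R}=\theta(r/R)-\theta(r/\eps).
\]
This cutoff has compact support in $B_{2R}\setminus\{X_0\}$, equals one for
$2\eps\leq r\leq R$, and satisfies
\begin{equation}\label{eta}
 r|\partial\eta_{\eps,R}|+r^2|\partial^2\eta_{\eps,R}|\leq C.
\end{equation}

\subsection{Proof of Theorem~\ref{thm}}

For $\tau\geq1$ set
\[
 \varphi=\tau(r-\log r),\qquad \NN(w)^2=\int r\,|w|_\tau^2.
\]
For $0<r\leq1$, the weight $\varphi$ is decreasing in $r$ and
$|\partial\varphi|\leq\tau/r$. The following estimate involves neither $v$ nor
$A$. It is proved in Appendix~\ref{app}.

\begin{proposition}[Carleman estimate for forms]\label{prop}
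There is $R_0\in(0,1/4]$, depending only on $N$, $e$ and $\hat\chi$, such that
\begin{equation}\label{carleman-t}
 \NN(w)\leq C\tau^{1/2}\sup_{\Phi\in\QQ,\ \|\Phi\|_\tau\leq1}
 |t(\ee^{\varphi}\Phi,\ee^{-\varphi}w)|
\end{equation}
for all $X_0\in\RR^d$, all $\tau\geq1$, and all $w\in\QQ$ with compact support
in $B_{R_0}\setminus\{X_0\}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm}]
Let $\delta\in(0,1]$ be a small number, chosen below in terms of the constants
$C$ only. Given a compact set $\Gamma\subset\RR^d$, fix $R\leq R_0/2$
satisfying \eqref{small}, and let $X_0\in\Gamma$.

\medskip
\noindent\textbf{Step 1: Replacing $t$ by $h$.}
Let $w\in\QQ$ have compact support in $B_{2R}\setminus\{X_0\}$, and put
$\lambda=\tau/r+\kappa/\delta$. By \eqref{small},
\begin{equation}\label{lambda}
 \|\lambda u\|_{L^2(B_{2R})}\leq2\|u\|_\tau\qquad(u\in\QQ).
\end{equation}
Since $\kappa\leq\delta\lambda$ and $\lambda\geq\tau/r$, we have
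\[
 \kappa^{1/2}\leq(\delta r/\tau)^{1/2}\lambda,\qquad
 \kappa^{3/2}\leq(\delta r/\tau)^{1/2}\lambda^2.
\]
Also, \eqref{product} gives
$|\ee^{\pm\varphi}u|_0\leq2\ee^{\pm\varphi}|u|_\tau$ for $r\leq1$, and
$\|r^{1/2}w\|_\tau\leq2\NN(w)$. Therefore \eqref{h-t} yields
\begin{align*}
 |(h-t)(\ee^\varphi\Phi,\ee^{-\varphi}w)|
 &\leq C(\delta/\tau)^{1/2}\int\big(|\Phi|_\tau+\lambda|\Phi|\big)\,
       r^{1/2}\big(|w|_\tau+\lambda|w|\big)\\
 &\leq C(\delta/\tau)^{1/2}\|\Phi\|_\tau\,\NN(w).
\end{align*}
The last line uses the Cauchy--Schwarz inequality and \eqref{lambda} with
$u=\Phi$ and $u=r^{1/2}w$. Replacing $t$ by $h$ in \eqref{carleman-t} thus
costs at most $C\delta^{1/2}\NN(w)$. For small $\delta$ this is absorbed on the
left, and
\begin{equation}\label{carleman-h}
 \NN(w)\leq C\tau^{1/2}\sup_{\|\Phi\|_\tau\leq1}
 |h(\ee^{\varphi}\Phi,\ee^{-\varphi}w)|.
\end{equation}

\medskip
\noindent\textbf{Step 2: Zeros of infinite order.}
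Take $w=\ee^\varphi\eta_{\eps,R}\Psi$. The derivatives of the cutoff are
supported in $\Sigma=\{\eps\leq r\leq2\eps\}\cup\{R\leq r\leq2R\}$. By
\eqref{cut}, \eqref{eta} and \eqref{small},
\begin{align*}
 |h(\ee^\varphi\Phi,\eta_{\eps,R}\Psi)|
 &\leq C\int_\Sigma\big(|\Phi|_\tau+\kappa|\Phi|\big)\,r^{-1}\ee^\varphi|\Psi|\\
 &\leq C\|\Phi\|_\tau\|r^{-1}\ee^\varphi\Psi\|_{L^2(\Sigma)}.
\end{align*}
Insert this into \eqref{carleman-h}, use $\NN(w)\geq\tau\|w\|$, square, and
divide by $\tau\ee^{2\varphi(R)}$. As $\varphi$ is decreasing and
$\ee^{\varphi(\eps)-\varphi(R)}\leq(R/\eps)^\tau$, we obtain
\[
 \tau\int_{B_R\setminus B_{2\eps}}|\Psi|^2
 \leq\frac C{R^2}\|\Psi\|^2
 +\frac C{\eps^2}\Big(\frac R\eps\Big)^{2\tau}\int_{B_{2\eps}}|\Psi|^2.
\]
If $\Psi$ vanishes to infinite order at $X_0$, let first $\eps\downarrow0$ and
then $\tau\to\infty$. This gives $\Psi=0$ on $B_R(X_0)$.

The set of points at which $\Psi$ vanishes to infinite order is therefore
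open. It is also closed, because one radius $R$ serves all centers in a
compact set. If it is nonempty, it is all of $\RR^d$, and $\Psi=0$.

\medskip
\noindent\textbf{Step 3: Zero sets of positive measure.}
Here we follow de Figueiredo and Gossez~\cite{dFG}. Suppose that
$\{\Psi=0\}$ has positive measure. Let $X_0$ be a Lebesgue density point of
this set, and take $\Gamma=\{X_0\}$. For $s\leq R$ put
$U(s)=\int_{B_s}|\Psi|^2$ and $u=\theta(r/s)\Psi$. Since $\kappa\geq1$,
\eqref{h-t} and \eqref{small} give
\[
 |(h-t)(u,u)|\leq C\big(\|\kappa u\|\|u\|_0+\|\kappa u\|^2\big)
 \leq C\delta\|u\|_0^2\leq\tfrac12\|u\|_0^2
\]
for small $\delta$. By \eqref{ims},
$\|u\|_0^2\leq2h(u,u)\leq Cs^{-2}U(2s)$. The H\"older and Sobolev inequalities
on $\RR^d$ now show that
\[
 U(s)\leq C\big|B_s\cap\{\Psi\neq0\}\big|^{2/d}\|u\|_0^2
 \leq C\Big(\frac{|B_s\cap\{\Psi\neq0\}|}{|B_s|}\Big)^{2/d}U(2s).
\]
The factor in parentheses tends to zero as $s\downarrow0$. For each $m$ we
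thus have $U(s)\leq2^{-m}U(2s)$ for all small $s$, and iteration gives
$U(s)=O(s^m)$. By Step~2, $\Psi=0$.

Finally, if $\rho_\Psi$ vanishes on a set $\Omega\subset\RR^3$ of positive
measure, then $\Psi=0$ almost everywhere on $\Omega\times\RR^{3N-3}$ by
Tonelli's theorem. Again $\Psi=0$.
\end{proof}

\appendix
\section{The Carleman estimate}\label{app}

Let $T\geq1$ be the self-adjoint operator of the form $t$ on
$L^2(\RR^d,\KK)$. On $\Cc$ it acts as $-\sum_j\nabla_j^2+M$. The first lemma
is a known fact, due to Hiroshima~\cite{Hiroshima} and to Hasler and Herbst
\cite[Theorem~6]{HH}. For completeness we include a proof, which combines the
a priori estimate of~\cite{HH} with the method of continuity.

\begin{lemma}[A core]\label{lem-core}
The space $\Cc$ is an operator core for $T$.
\end{lemma}

\begin{proof}
For $0\leq s\leq1$, define $T_s$ and $\nabla^s$ on $\Cc$ with $s\af$ in place
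of $\af$. The space $\Cc$ is a core for $L=-\Delta+M$, and
\[
 T_s=L+\ii s\sum_j\big(2\af_j\partial_j+(\partial_j\af_j)\big)+s^2\sum_j\af_j^2.
\]
For $u\in\Cc$ we have $\|Mu\|\leq\|Lu\|$ and
$\|M^{1/2}\partial u\|^2=\dua{Mu}{-\Delta u}\leq\|Mu\|\|Lu\|$. Hence
\eqref{fock-bounds} gives
\begin{equation}\label{Ts}
 \|(T_s-T_{s'})u\|\leq C|s-s'|\,\|Mu\|^{1/2}\|Lu\|^{1/2}.
\end{equation}
Taking $s'=0$, we get $\|Lu\|\leq2\|T_su\|+C\|Mu\|$. Next, by \eqref{field}
and $T_s\geq1$,
\begin{align*}
 \re\dua{T_su}{Mu}
 &=\|Mu\|^2+\|M^{1/2}\nabla^su\|^2-\re\sum_j\dua{\nabla^s_ju}{[M,\nabla^s_j]u}\\
 &\geq\|Mu\|^2-C\dua u{T_su}\geq\|Mu\|^2-C\|T_su\|^2.
\end{align*}
So $\|Mu\|\leq C\|T_su\|$, and therefore $\|Lu\|\leq C\|T_su\|$.

By this and \eqref{Ts}, the operators $T_sL^{-1}$ extend from the dense set
$L\Cc$ to bounded operators that are Lipschitz in $s$ and uniformly bounded
below. At $s=0$ we have the identity. A Neumann series, applied in steps of
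fixed length, shows that all of them are invertible. Hence $T\Cc$ is dense,
and since $T\geq1$, $\Cc$ is a core.
\end{proof}

All bounds in \eqref{field} are uniform in $X$, so we may take $X_0=0$.
Introduce the covariant dilation operator
\[
 Y=X\cdot\nabla+\frac d2-1.
\]

\begin{lemma}[Virial inequality]\label{lem-virial}
For $w\in\Cc$,
\[
 \re\dua{Tw}{Yw}\leq C\int r^2|w|_0^2.
\]
\end{lemma}

\begin{proof}
The operator $Y+1$ is skew-symmetric, and
\[
 \nabla_jY=(Y+1)\nabla_j+\sum_kX_k[\nabla_j,\nabla_k],\qquad
 [M,Y]=\sum_kX_k[M,\nabla_k].
\]
Consequently
\begin{align*}
 \re\sum_j\dua{\nabla_jw}{\nabla_jYw}
  &=\re\sum_{j,k}\dua{X_k\nabla_jw}{[\nabla_j,\nabla_k]w},\\
 \re\dua{Mw}{Yw}&=-\|M^{1/2}w\|^2+\frac12\sum_k\dua{X_kw}{[M,\nabla_k]w}.
\end{align*}
Adding these and using \eqref{field}, we find
\[
 \re\dua{Tw}{Yw}\leq\int\big(Cr|w|_0|M^{1/2}w|-|M^{1/2}w|^2\big)
 \leq C\int r^2|w|_0^2.\qedhere
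\]
\end{proof}

On functions with compact support in $B_1\setminus\{0\}$, the conjugated
operator is
\[
 P=\ee^\varphi T\ee^{-\varphi}=T+S,\qquad
 S=2\partial\varphi\cdot\nabla+\Delta\varphi-|\partial\varphi|^2.
\]
Since $\partial\varphi=-\tau(1-r)X/r^2$ and
$\Delta\varphi=\tau(d-1)/r-\tau(d-2)/r^2$, we have
\begin{equation}\label{S}
 -S=\frac{2\tau(1-r)}{r^2}\,Y+W,\qquad W=\frac{\tau^2(1-r)^2-\tau r}{r^2}.
\end{equation}
In particular, for $\tau\geq1$,
\begin{equation}\label{S-bound}
 r|Sw|\leq C\tau|w|_\tau.
\end{equation}

\begin{lemma}[Carleman estimate in $L^2$]\label{lem-L2}
There is $R_0\in(0,1/4]$ such that
\[
 \tau\,\NN(w)^2\leq C\|rPw\|^2
\]
for all $\tau\geq1$ and all $w\in D(T)$ with compact support in
$B_{2R_0}\setminus\{0\}$.
\end{lemma}

\begin{proof}
For $\eta\in C_c^\infty(\RR^d)$ we have
\begin{equation}\label{leibniz}
 T(\eta u)=\eta Tu-2\partial\eta\cdot\nabla u-(\Delta\eta)u.
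\end{equation}
So multiplication by $\eta$ is continuous in the graph norm of $T$, and by
Lemma~\ref{lem-core} we may assume that $w\in\Cc$. Put
$J=\tau^2\int r^{-1}|w|^2$. We pair $Pw$ first with $Yw$ and then with $rw$.

Because $\re\dua w{\nabla w}_\KK=\frac12\partial|w|^2$, an integration by parts
gives
\[
 \re\dua{Ww}{Yw}=-\int\frac{(r^2W)'}{2r}|w|^2
 =\int\frac{\tau^2(1-r)+\tau/2}{r}|w|^2\geq\frac J2,
\]
where we used $r\leq1/2$. By \eqref{S} and Lemma~\ref{lem-virial},
\begin{align*}
 \tau\|r^{-1}Yw\|^2+\frac J2
 &\leq\re\dua{Tw}{Yw}-\re\dua{Pw}{Yw}\\
 &\leq CR_0\,\NN(w)^2+\frac1{4\tau}\|rPw\|^2+\tau\|r^{-1}Yw\|^2.
\end{align*}
Hence
\begin{equation}\label{first}
 J\leq\frac1{2\tau}\|rPw\|^2+CR_0\,\NN(w)^2.
\end{equation}

For the second pairing, note that
\[
 \re\dua{Tw}{rw}=\NN(w)^2-J+\re\dua{\partial r\cdot\nabla w}{w}.
\]
Substituting $T=P-S$ and using \eqref{S-bound}, we get
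\begin{align*}
 \NN(w)^2&\leq J+\|rPw\|\|w\|+C\tau\int|w|_\tau|w|\\
 &\leq J+\tau^{-1}\|rPw\|J^{1/2}+C\NN(w)J^{1/2}.
\end{align*}
Thus $\NN(w)^2\leq CJ+\tau^{-2}\|rPw\|^2$. The constants so far do not depend
on $R_0$. Inserting \eqref{first} and choosing $R_0$ small proves the lemma.
\end{proof}

It remains to pass to the dual norm. We do so by subtracting from $w$ the
solution of a coercive equation with the same source.

\begin{proof}[Proof of Proposition~\ref{prop}]
Through the form $t$, regard $T$ as a map from $\QQ$ to its antidual $\QQ^*$.
The identity \eqref{leibniz} persists there, and
$\dua\Phi{Pw}=t(\ee^\varphi\Phi,\ee^{-\varphi}w)$. By the Riesz representation
theorem in $(\QQ,\|\cdot\|_\tau)$, there is $z\in\QQ$ with
\[
 Tz+\tau^2r^{-2}z=Pw,\qquad
 \|z\|_\tau=\sup_{\|\Phi\|_\tau\leq1}|t(\ee^\varphi\Phi,\ee^{-\varphi}w)|.
\]
Let $\eta=\eta_{\eps,R_0}$, with $\eps$ so small that $\eta=1$ near $\supp w$.
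Then $y=w-\eta z$ has compact support in $B_{2R_0}\setminus\{0\}$. Since
$\eta Pw=Pw$, \eqref{leibniz} gives
\[
 Py=\tau^2r^{-2}\eta z+2\partial\eta\cdot\nabla z+(\Delta\eta)z-S(\eta z).
\]
The right side is in $L^2$. So is $Sy$, and hence $y\in D(T)$. By
\eqref{product}, \eqref{eta} and \eqref{S-bound}, we have
$|\eta z|_\tau\leq C|z|_\tau$ and $r|Py|\leq C\tau|z|_\tau$.
Lemma~\ref{lem-L2}, applied to $y$, now yields
\[
 \NN(w)\leq\NN(y)+\NN(\eta z)
 \leq C\tau^{-1/2}\|rPy\|+C\|z\|_\tau\leq C\tau^{1/2}\|z\|_\tau.\qedhere
\]
\end{proof}

\end{document}
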